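# The needlets bispectrum: optimal rates and arbitrary power spectra

Claude

*Autonomous unpublished manuscript*

**Abstract:** We sharpen the central limit theorem of Lan and Marinucci for the needlets bispectrum of an isotropic Gaussian field on the sphere. Suppose the angular power spectrum varies by a bounded factor over each octave. Then the Wick-ordered statistic is at total variation distance of exact order $B^{-2j_1}$ from the normal law, where $B^{j_1}$ is the lowest of its three frequencies. This holds for all triangular configurations and for any mask leaving a fixed fraction of the sky. We then drop all regularity assumptions on the spectrum. The central limit theorem survives if the variance is nondegenerate and neighbouring bands are sampled at common points, and the worst-case rate is exactly $(\log j_1/j_1)^2$. Neither proviso can be removed.

## 1. Introduction

This paper has two aims: to find the exact speed of convergence in the central limit theorem for the needlets bispectrum [8], and to free that theorem from its regularity assumptions. Throughout, $T=\sum_{l\ge1}T_l$ is a centred isotropic Gaussian field on $S^2$, with independent harmonic components satisfying
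$$\mathbb E\,T_l(x)T_l(y)=\frac{2l+1}{4\pi}\,C_l\,P_l(x\cdot y).$$

The needlets bispectrum is a sum of triple products of wavelet coefficients of $T$, taken at frequencies $B^{j_1}\le B^{j_2}\le B^{j_3}$. It is used to test the Gaussianity of the Cosmic Microwave Background when part of the sky is masked. Lan and Marinucci [8, Theorem 2] prove that it is asymptotically normal as $j_1\to\infty$, through the bound $O(B^{-j_1/2})$ on its fourth cumulant. Their Condition A requires $C_l$ to be a smooth perturbation of a power law, so that needlet correlations decay quickly [1].

Under the same kind of condition, Cammarota and Marinucci [4] give the total variation bound $O(2^{-2j})$ for Hermite polynomials of a single needlet field integrated over the whole sphere. This covers the unmasked, undiscretized case $j_1=j_2=j_3$. For the full-sky Fourier bispectrum, Marinucci [11] shows that the moments are Gaussian up to $O(1/l_1)$; see also [12]. Without rapid decay of correlations, restriction to a subdomain is delicate. For the planar monochromatic wave, the third Hermite polynomial on a ball was left open in [9] and settled only recently by Grotto [7].

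We estimate operator norms rather than individual diagrams, and obtain the following.

- If $C_l$ varies by a bounded factor over each octave, the Wick-ordered statistic has exact rate $B^{-2j_1}$, for all triangular configurations, with or without a mask (Theorem 3). In particular, the condition $j_1\to\infty$ is necessary for it.
- For the full-sky integral, the exact rate is computed for every spectrum (Theorem 4).
- For masked and discretized statistics, Condition A can be replaced by a nondegeneracy condition on the variance, if neighbouring bands are sampled at common points (Theorem 5). In the equilateral and squeezed cases it suffices that even multipoles carry a fixed share of the power (Corollary 8).
- The rate $(\log j_1/j_1)^2$ in Theorem 5 is attained, and its hypotheses are needed (Proposition 9).

Section 2 collects the tools. Section 3 treats spectra of bounded oscillation and Section 4 arbitrary spectra. Section 5 contains the examples and says what is left open.

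## 2. Some background material

### 2.1. Needlets and spherical harmonics

We write $dx$ for the uniform probability measure on $S^2$ and $d(x,y)$ for geodesic distance. Let $H=L^2(S^2)$, and let $\Pi_l$ be the projection onto the space $\mathcal H_l$ of harmonics of degree $l$. Its kernel is $\zeta^l_x(y)=(2l+1)P_l(x\cdot y)$. For a polynomial $r$ put $\hat r_l=\int r(x\cdot y)P_l(x\cdot y)\,dy$. For any finite signed measure $\mu$,
$$\iint r(x\cdot y)\,\mu(dx)\mu(dy)=\sum_l\hat r_l\,\|\Pi_l\mu\|^2. \tag{1}$$

The Gaunt integral $G(a,b,c)=\int (P_aP_bP_c)(x\cdot y)\,dy$ is a squared Wigner coefficient. It vanishes unless $s=(a+b+c)/2$ is an integer and $s\ge\max(a,b,c)$. In that case its closed form [12] and Stirling's formula give
$$G(a,b,c)\asymp\big[(1+s)(1+s-a)(1+s-b)(1+s-c)\big]^{-1/2}. \tag{2}$$
Hence, with $n=s-\max(a,b,c)$,
$$G(a,b,c)\lesssim(1+\max(a,b,c))^{-1}(1+\min(a,b,c))^{-1/2}(1+n)^{-1/2}. \tag{3}$$
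We also use two classical facts [18]. For fixed $m$,
$$|P_l^{(m)}(\cos\theta)|\lesssim l^{2m}(1+l\sin\theta)^{-m-1/2}, \tag{4}$$
and $P_l(\cos(r/L))\to J_0(ur)$ locally uniformly when $L\to\infty$ and $l/L\to u$ (Mehler–Heine).

If $m$ is smooth, compactly supported and constant near $0$, then [14]
$$\Big|\sum_l m(l/L)(2l+1)P_l(x\cdot y)\Big|\lesssim L^2(1+L\,d(x,y))^{-3}. \tag{5}$$
The constant depends on the support and on finitely many derivatives of $m$.

Call a family of points $x_k$ with weights $w_k\ge0$ *$L$-regular* if every cap of radius $1/L$ has weight $O(L^{-2})$. Reproducing a polynomial $P$ of degree $O(L)$ by a kernel as in (5) and applying Schur's test gives the standard sampling inequality and its dual:
$$\sum_kw_kP(x_k)^2\lesssim\|P\|^2,\qquad \sum_{l\lesssim L}\Big\|\Pi_l\sum_kw_ka_k\delta_{x_k}\Big\|^2\lesssim\sum_kw_ka_k^2. \tag{6}$$

As in [8], fix $B>1$ and a smooth window $b\ge0$ supported in $[1/B,B]$, with $\sum_jb^2(u/B^j)=1$ for $u\ge1$. Thus $b(1)=1$. The cubature rule $(\xi_{jk},\lambda_{jk})$ is exact up to degree $3B^{j+1}$. Its $N_j$ nodes form a separated net of mesh $\asymp B^{-j}$, and $\lambda_{jk}\asymp B^{-2j}$. Let $X^{(j)}$ be the field $\sum_lb(l/B^j)T_l$, normalized to unit variance. The normalized needlet coefficients are $\widehat\beta_{jk}=(\lambda_{jk}N_j/4\pi)^{1/2}X^{(j)}(\xi_{jk})$.

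### 2.2. Normal approximation of cubic forms

Let $\mathcal I_q$ denote the multiple integral of order $q$ over $H$; see [15]. For centred $F\ne0$ put
$$\Delta(F)=d_{TV}\big(F/\sqrt{\mathbb EF^2},\,N(0,1)\big).$$
For symmetric $f\in H^{\otimes3}$ define $M:H\to H^{\otimes2}$ by $Mh=f\otimes_1h$, and let $\|M\|$ be its operator norm.

Part (i) below restates the optimal fourth moment theorem of Nourdin and Peccati [16]. Part (ii) adapts their iteration of Stein's equation, and the estimates of [3], to a sum of two chaoses. For other results on such sums see [2, 10]; the use of operator norms is in the spirit of [5].

**Lemma 1.** *Let $g\in H$ and $\sigma^2=6\|f\|^2+\|g\|^2$. With absolute constants,*

*(i)* $\ \Delta(\mathcal I_3(f))\asymp\operatorname{tr}(M^*M)^2/\|f\|^4\le\|M\|^2/\|f\|^2$;

*(ii)* $\ \Delta(\mathcal I_3(f)+\mathcal I_1(g))\lesssim\|M\|^2/\sigma^2+|\langle f,g^{\otimes3}\rangle|/\sigma^4\lesssim\|M\|/\sigma$.

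*Proof.* (i) By [16, Theorem 1.2], along any sequence of unit-variance elements of the third chaos, convergence to $N(0,1)$ is equivalent to $\kappa_4\to0$, and then $\Delta\asymp\kappa_4$. The constants are uniform. Indeed, both quantities are bounded, so a sequence along which their ratio tended to $0$ or $\infty$ would converge to $N(0,1)$ and contradict that theorem. Finally,
$$\kappa_4(\mathcal I_3(f))\asymp\|f\otimes_1f\|^2+\|f\otimes_2f\|^2=2\operatorname{tr}(M^*M)^2$$
by [15, Lemma 5.2.4], and $\operatorname{tr}M^*M=\|f\|^2$.

(ii) Take $\sigma=1$ and $F=\mathcal I_3(f)+\mathcal I_1(g)$. Let $\Lambda Z=\langle DZ,-D\mathcal L^{-1}F\rangle$, where $\mathcal L$ is the Ornstein–Uhlenbeck generator, and let $\Gamma_n=\Lambda^nF$. Then $\mathbb E\Gamma_1=1$, and $\mathbb E\Gamma_2=0$ by parity.

For bounded continuous $\chi$, the solution $\varphi$ of $\varphi'-x\varphi=\chi-\mathbb E\chi(N)$ satisfies $\|\varphi\|_\infty+\|\varphi'\|_\infty\lesssim\|\chi\|_\infty$. For $Z$ with finite chaos expansion, integration by parts gives
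$$\mathbb E[(\chi(F)-\mathbb E\chi(N))Z]=\mathbb E[\varphi'(F)(1-\Gamma_1)Z]-\mathbb E[\varphi(F)\Lambda Z].$$
Apply this with $Z=1$, then to the resulting term with $Z=1-\Gamma_1$, then to the last term with $Z=\Gamma_2$. We obtain
$$\Delta(F)\lesssim\|1-\Gamma_1\|_2^2+\|1-\Gamma_1\|_2\|\Gamma_2\|_2+\|\Gamma_3\|_2 .$$

By the product formula, $\Gamma_n$ is a fixed linear combination of multiple integrals. Their kernels are connected contractions of $n+1$ tensors, each equal to $f$ or $g$. Build such a kernel one tensor at a time, keeping it connected. Start with one $g$ if there is any, add all the $f$'s, and finish with the remaining $g$'s. No step increases the norm. A step which attaches $f$ by one or two of its indices multiplies the norm by at most $\|M\|$; call such a step good.

For $\Gamma_2$, and for the nonconstant terms of $\Gamma_1$, the first attachment is good. For $\Gamma_3$ there are three cases.

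- With a single $f$, the kernel is $\langle f,g^{\otimes3}\rangle$.
- With a $g$ and at least two $f$'s, the first two attachments are good, since only two free indices remain after the first.
- With four $f$'s, the first attachment is good. If the second is not, only one free index remains, so the third is good.

Thus $\|1-\Gamma_1\|_2+\|\Gamma_2\|_2\lesssim\|M\|$ and $\|\Gamma_3\|_2\lesssim\|M\|^2+|\langle f,g^{\otimes3}\rangle|$. Finally, $|\langle f,g^{\otimes 3}\rangle|\le\|M\|\le1$. □

## 3. A sharp Central Limit Theorem for the needlets bispectrum

### 3.1. The statistic

Let $j_1\le j_2\le j_3$, $L_i=B^{j_i}$, $L=L_3$ and $X_i=X^{(j_i)}$. We assume that each of the three bands has positive variance. We also assume the triangle condition of [8],
$$L_1+L_2\ge L_3 .$$
It implies $L_2\asymp L$, and also $L_1\asymp L$ unless $j_2=j_3$.

The statistic of [8] is
$$\sum_{k_3}h_{j_1j_2j_3}(k_1,k_2,k_3)\,\widehat\beta_{j_1k_1}\widehat\beta_{j_2k_2}\widehat\beta_{j_3k_3}. \tag{7}$$
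Here $\xi_{j_2k_2}$ is the level-$j_2$ node nearest to $\xi_{j_3k_3}$, and $\xi_{j_1k_1}$ is the level-$j_1$ node nearest to $\xi_{j_2k_2}$. The weights are explicit and of order $1/L$. We treat the more general statistic
$$I=L\sum_kw_k\,X_1(x^1_k)X_2(x^2_k)X_3(x^3_k),\qquad w_k\ge0. \tag{8}$$
The sampling scheme is called *admissible* if, with fixed constants:

- $d(x^i_k,x^3_k)\lesssim1/L_i$, and $x^i_k=x^{i'}_k$ whenever $j_i=j_{i'}$;
- the family $(w_k,x^3_k)$ is $L$-regular, and $\sum_kw_k\gtrsim1$.

Then $(w_k,x_k^i)$ is $L_i$-regular for each $i$. The statistic (7) is admissible, and so is the common-grid version used in applications [6]. Both remain admissible after any set of terms is masked, provided a fixed proportion is kept. All schemes below are admissible. Implied constants depend only on $B$, $b$ and the constants in the hypotheses.

Let $I^\circ$ be (8) with each product replaced by its Wick product. This is the linear term correction of [6]. We have $I=I^\circ$ when the indices $j_i$ differ pairwise by at least two. In general, masks and unequal weights make the two differ, and we treat both.

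Put
$$s_i^2=\sum_lb^2(l/L_i)(2l+1)C_l,\qquad c^i_l=b^2(l/L_i)C_l/s_i^2,\qquad p^i_l=(2l+1)c^i_l,\qquad\alpha_i=\max_lc^i_l .$$
Thus $p^i$ is a probability distribution, and $X_i$ has covariance $\rho_i=\sum_lp^i_lP_l$. Jointly in law, $X_i(x)=\mathcal I_1(u^i_x)$ with $u^i_x=\sum_l\sqrt{c^i_l}\,\zeta^l_x$. Let
$$t=\sum_kw_k\,u^1_{x^1_k}\otimes u^2_{x^2_k}\otimes u^3_{x^3_k},$$
and let $f$ be its symmetrization. Then
$$I^\circ=L\,\mathcal I_3(f),\qquad I=I^\circ+L\,\mathcal I_1(g),\qquad g=\sum_i\sum_kw_k\gamma^i_ku^i_{x^i_k},$$
where $\gamma_k^i\in[-1,1]$ is the correlation of the two factors other than the $i$-th.

Let $M_ih$ be the contraction of $t$ with $h$ in slot $i$. Since $Mh$ is the symmetrization of $\frac13\sum_iM_ih$, every Schatten norm of $M$ is at most the largest corresponding norm of the $M_i$. Write $h_i(x)=\langle h,u^i_x\rangle$. By (6), for vectors $z_k$ in any Hilbert space,
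$$\sum_kw_kh_i(x^i_k)^2\lesssim\alpha_i\|h\|^2,\qquad\Big\|\sum_kw_k\,u^i_{x^i_k}\otimes z_k\Big\|^2\lesssim\alpha_i\sum_kw_k\|z_k\|^2. \tag{9}$$

### 3.2. The exact rate

Condition A of [8] asks that, on each band, $C_l$ be a fixed negative power of $l$ times a function of $l/B^j$. This function must be bounded above and below and have uniformly bounded derivatives; we take enough of them for (5) to apply. The following condition is weaker and involves no smoothness.

**Condition B.** $0<C_l\le c_0C_{l'}$ whenever $1/2\le l/l'\le2$.

Under Condition B we have $\alpha_i\lesssim L_i^{-2}$. We first bound the variance from below. Unlike [8, Lemma 1], we need neither a gap between the indices nor oversampled grids.

**Lemma 2.** *Under Condition B, $\mathbb E(I^\circ)^2\asymp1$ for all sufficiently large $j_1$.*

*Proof.* By (9), $\|f\|^2\le\|t\|^2\lesssim L^{-2}$. Suppose that $L\|f\|\to0$ along a sequence with $j_1\to\infty$. Passing to a subsequence, we are in one of two cases.

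- Case 1: the ratios $\tau_i=L_i/L$ are constant. Put $S_i=L$.
- Case 2: $j_2=j_3$ and $L_1/L\to0$. Put $S_i=L_i$.

For fixed $m_1,m_2,m_3\in C_c^\infty(0,\infty)$ define
$$\psi^i_z=\frac{s_i}{S_i^2}\sum_lm_i(l/S_i)C_l^{-1/2}\zeta^l_z,\qquad\Psi=\int\psi^1_z\otimes\psi^2_z\otimes\psi^3_z\,dz .$$
By Condition B, the coefficient of $\zeta_z^l$ in $\psi_z^i$ is $O(1/S_i)$. Hence $\|\psi^i_z\|\lesssim1$ and, as in (9), $\|\Psi\|\lesssim1/L$. So $L^2\langle f,\Psi\rangle\to0$. The spectrum cancels in this scalar product, and we get
$$L^2\sum_{\pi\in\mathfrak S_3}\sum_kw_k\int\prod_iK_{i,\pi(i)}(x^i_k,z)\,dz\to0, \tag{10}$$
where $K_{i,i'}(x,z)=S_{i'}^{-2}\sum_lb(l/L_i)m_{i'}(l/S_{i'})\zeta^l_x(z)$.

*Case 1.* Let $y^i_k\in\mathbb R^2$ be $L$ times the normal coordinates of $x^i_k$ about $x^3_k$. These vectors are bounded. Take the law of $(y_k^1,y_k^2,y_k^3)$ under the normalized weights $w_k$, and average it over $O(2)$. Along a subsequence it converges to a compactly supported law. The Fourier transform $\Phi$ of the limit is entire and $O(2)$-invariant, with $\Phi(0)=1$.

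Let $\mathcal P=\{q\in(\mathbb R^2)^3:q_1+q_2+q_3=0\}$ and $\beta(q)=\prod_ib(|q_i|/\tau_i)$. By the Mehler–Heine formula, the rescaled kernel $K_{i,i'}$ tends to a constant times the planar Fourier transform of $b(|q|/\tau_i)m_{i'}(|q|)$. The bound (5) provides domination, so (10) becomes
$$\int_{\mathcal P}\prod_im_i(|q_i|)\sum_\pi(\beta\Phi)(q_{\pi(1)},q_{\pi(2)},q_{\pi(3)})\,dq=0 .$$
The inner sum is continuous and $O(2)$-invariant, hence a function of the three lengths $|q_i|$. As the $m_i$ are arbitrary, it vanishes on $\mathcal P$.

The triangle condition gives $q^*\in\mathcal P$ with $|q^*_i|=\tau_i$. If $\pi$ does not preserve $(\tau_i)$, its term vanishes to infinite order at $q^*$, because $b$ does so at $B^n$ for $n\ne0$. The other terms all equal $(\beta\Phi)(q)$, because equal indices have equal sampling points. Since $\beta(q^*)=1$, the entire function $\Phi|_{\mathcal P}$ vanishes to infinite order at $q^*$. This contradicts $\Phi(0)=1$.

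*Case 2.* Take $m_2=m_3=b$. Eventually only the permutations fixing $1$ contribute, and the integral in (10) is $\int K_{1,1}(x^1_k,z)K_{3,3}(x^3_k,z)^2dz$. The second factor has mass $\asymp L^{-2}$ and is concentrated at scale $1/L$. The first is $O(L_1)$-Lipschitz. Hence $\sum_kw_kK_{1,1}(x^1_k,x^3_k)\to0$.

Let $\varpi$ be a limit of the weighted laws of $L_1d(x^1_k,x^3_k)$. It has compact support, so $\Phi(u)=\int J_0(ur)\varpi(dr)$ is entire. We obtain $\int b(u)m_1(u)\Phi(u)u\,du=0$ for every $m_1$. Thus $\Phi$ vanishes near $1$, again contradicting $\Phi(0)=1$. □

**Theorem 3.** *Under Condition B, for all sufficiently large $j_1$,*
$$\Delta(I^\circ)\asymp B^{-2j_1},\qquad\Delta(I)\lesssim B^{-2j_1}+B^{-j_3}.$$
*Under Condition A, also $\Delta(I)\lesssim B^{-2j_1}$. The lower bound $\Delta(I^\circ)\gtrsim B^{-2j_1}$ holds for every spectrum and every $j_1$, provided $I^\circ\neq0$.*

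*Proof.* Fix $i$ and choose $i'\in\{2,3\}\setminus\{i\}$. Apply the second inequality of (9) in slot $i'$, and then the first in slot $i$. This gives $\|M_i\|^2\lesssim\alpha_i\alpha_{i'}\lesssim L_1^{-2}L^{-2}$. Lemmas 1(i) and 2 now yield the upper bound for $I^\circ$.

For the lower bound, let $P=\sum_{l\le BL_1}\Pi_l$, which has rank $O(L_1^2)$. Since $(1-P)^{\otimes3}f=0$ and $f$ is symmetric,
$$\|f\|^2\le3\operatorname{tr}(PM^*M)\lesssim L_1\big(\operatorname{tr}(M^*M)^2\big)^{1/2}.$$
Lemma 1(i) gives $\Delta(I^\circ)\gtrsim L_1^{-2}$.

For $I$ we use Lemma 1(ii), where $\sigma\gtrsim1/L$. By (9),
$$\frac{|\langle f,g^{\otimes3}\rangle|}{\sigma^4}=\frac1{\sigma^4}\Big|\sum_kw_k\,g_1(x^1_k)g_2(x^2_k)g_3(x^3_k)\Big|\lesssim\frac{\|g_1\|_\infty}{L^2\sigma^2}.$$
Since $\|g_1\|_\infty\le\|g\|\le\sigma$, this is $O(1/L)$. Under Condition A, (5) gives $|\langle u^1_x,u^i_y\rangle|\lesssim(1+L_1d(x,y))^{-3}$; the left side is zero if $j_i\ge j_1+2$. The formula for $g$ and regularity then give $\|g_1\|_\infty\lesssim L_1^{-2}$. □

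## 4. Arbitrary angular power spectra

From now on we assume no regularity of $C_l$. A band may even be carried by a single multipole, in which case correlations decay only like $(Ld)^{-1/2}$.

### 4.1. The full sky

Let $\bar I=\int X_1X_2X_3\,dx$, and put
$$\omega_{l_1l_2l_3}=G(l_1,l_2,l_3)\Big(\sum_{\pi\in\mathfrak S_3}\prod_i\sqrt{p^{\pi(i)}_{l_i}}\Big)^2,\qquad\mu_l=\frac{\sum_{l_2,l_3}\omega_{ll_2l_3}}{\sum_{l_1,l_2,l_3}\omega_{l_1l_2l_3}} .$$

**Theorem 4.** *For every spectrum such that $\bar I\ne0$,*
$$\Delta(\bar I)\asymp\sum_l\frac{\mu_l^2}{2l+1}\lesssim B^{-j_1}.$$

*Proof.* Since $\int X_i\,dx=0$, we have $\bar I=\mathcal I_3(f)$, where $f$ is the symmetrization of $\int u^1_x\otimes u^2_x\otimes u^3_x\,dx$. This tensor is rotation invariant. By Schur's lemma, $M^*M$ is scalar on each $\mathcal H_l$. The component of $f$ in $\mathcal H_{l_1}\otimes\mathcal H_{l_2}\otimes\mathcal H_{l_3}$ has squared norm $\omega_{l_1l_2l_3}/36$. So the scalar is $\|f\|^2\mu_l/(2l+1)$. Apply Lemma 1(i), noting that $\mu$ is a probability distribution on $l>B^{j_1-1}$. □

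If the bands are carried by single multipoles $l_1\le l_2\le l_3$, the rate is exactly $1/l_1$. This agrees with the moment bounds of [11].

### 4.2. Masks and discretization

The natural size of the variance is
$$v=\frac{L}{L_1}\,Q,\qquad Q=\sum_{|l-l'|\le L_1}p^3_lp^3_{l'} .$$
By Cauchy–Schwarz, $Q\gtrsim L_1/L$. We have $v\asymp1$ under Condition B, and also for every spectrum when $L_1\asymp L$. Put
$$\Theta(F)=\frac{v}{\mathbb EF^2},\qquad p^*=\max_{i,l}p^i_l,\qquad\gamma=\frac{\log j_1}{j_1}.$$

**Condition S.** For each pair $i\ne i'$, either $x^i_k=x^{i'}_k$ for all $k$, or $|j_i-j_{i'}|\ge3$.

This always holds on a common grid. For (7) it holds unless two indices differ by one or two.

**Theorem 5.** *Let the spectrum be arbitrary and $j_1$ sufficiently large.*

*a) For every admissible scheme, $\Delta(I^\circ)\lesssim\Theta(I^\circ)\,p^*$ and $\Delta(I)\lesssim(\Theta(I)\,p^*)^{1/2}$.*

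*b) Under Condition S,*
$$\Delta(I^\circ)\lesssim(1+\Theta(I^\circ))^2\Big(\frac{\log j_1}{j_1}\Big)^2,\qquad\Delta(I)\lesssim\Big((1+\Theta(I))\frac{\log j_1}{j_1}\Big)^{1/2}.$$

*Proof.* Let $V=v/L^2=Q/(LL_1)$. Given a slot $i$, let $i'<i''$ be the other two, and put $r=\rho_{i'}\rho_{i''}$. Then
$$\hat r_l=\sum_{a,a'}p^{i'}_ap^{i''}_{a'}G(a,a',l)\ge0 .$$
Lemma 6 below gives $\|M\|^2\lesssim p^*V$, and part a) follows from Lemma 1.

Assume now Condition S. We first claim that
$$6\|f\|^2\ge\|t\|^2. \tag{11}$$
Indeed,
$$6\|f\|^2=\sum_\pi\sum_{k,k'}w_kw_{k'}\prod_i\big\langle u^i_{x^i_k},u^{\pi(i)}_{x^{\pi(i)}_{k'}}\big\rangle .$$
Each factor is either zero or involves two bands sampled at the same points. In the second case it is a positive semidefinite matrix in $(k,k')$, because $b\ge0$. By the Schur product theorem every $\pi$ contributes a nonnegative amount, and the identity contributes $\|t\|^2$.

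Next we claim that $M_i^*M_i=A'+A''$, with $A',A''\ge0$ and
$$\operatorname{tr}A'\lesssim\gamma(\|t\|^2+V),\qquad\|A''\|\lesssim V/j_1^2. \tag{12}$$
If slots $i'$ and $i''$ share their points, this is Lemma 7 below. Otherwise $j_{i''}\ge j_{i'}+3$, so $\hat r_l=0$ for $l\le cL$. Lemma 6 then gives $\|M_i\|^2\lesssim VL_1^{-1/2}$, and we take $A'=0$.

Since $\operatorname{tr}A''\le\|t\|^2$, (12) implies
$$\|M_i\|^4\le\operatorname{tr}(M_i^*M_i)^2\le2(\operatorname{tr}A')^2+2\|A''\|\,\|t\|^2\lesssim\gamma^2(\|t\|^2+V)^2 .$$
Part b) follows from (11) and Lemma 1. □

**Lemma 6.** *For each slot $i$ and all $l$,*
$$\alpha_i\hat r_l\lesssim p^*V\,(1+\min(l,L_1))^{-1/2},\qquad\|M_i\|^2\lesssim\alpha_i\max_l\hat r_l .$$

*Proof.* For every interval $J$ of length $O(L_1)$ we have
$$p^2(J)+p^3(J)\lesssim\sqrt Q,\qquad(p^2\otimes p^3)\{a\pm a'\in J\}\lesssim Q .$$
If $j_2=j_3$, this follows by cutting the band into blocks of length $L_1$ and using Cauchy–Schwarz. Otherwise $Q\asymp1$ and there is nothing to prove. Also $\alpha_i\lesssim p^*/L_i$, and $\hat r_l=0$ for $l>2BL$.

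Let $i=1$. The integer $n$ in (3) lies in $[0,l]$, and $2n$ equals $l-|a-a'|$ or $a+a'-l$. So each block of $L_1$ values of $n$ has mass $O(Q)$, and
$$\hat r_l\lesssim\frac{Q}{L\sqrt{1+l}}\sum_{0\le m\le l/L_1}(1+mL_1)^{-1/2}\lesssim\frac QL\Big(\frac1{\sqrt{1+l}}+\frac1{L_1}\Big).$$
If $i\ne1$, only multipoles with $|a'-l|\le BL_1$ contribute. Then (3) gives $\hat r_l\lesssim\sqrt Q\,L^{-1}(1+\min(l,L_1))^{-1/2}$. Since $\sqrt Q\gtrsim L_1/L$, the first assertion holds in both cases.

For the second, put $y_k=x_k^{i''}$; this family is $L$-regular. By (1) and (6),
$$\Big\|\sum_kw_ka_k\,u^{i'}_{y_k}\otimes u^{i''}_{y_k}\Big\|^2\lesssim\max_l\hat r_l\sum_kw_ka_k^2. \tag{13}$$
The point $x_k^{i'}$ is the image of $y_k$ under a rotation with rotation vector $\theta_k=O(1/L_{i'})$. Hence $u^{i'}_{x^{i'}_k}=\exp(\theta_k\cdot\mathcal J)u^{i'}_{y_k}$, where the three generators $\mathcal J_1,\mathcal J_2,\mathcal J_3$ have norm at most $BL_{i'}$ on band $j_{i'}$.

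Expand the exponential into words in the generators. For each word, take the operator outside the sum over $k$ and absorb the monomial in $\theta_k$ into $a_k$. The words of length $n$ cost a factor $C^n/n!$ in total. So (13) remains true with $u^{i'}_{x_k^{i'}}$ in the first slot. Take $a_k=h_i(x^i_k)$ and apply (9). □

The next lemma is the key step. Low multipoles of the product of two fields can spoil normality. We show that, whatever the mask, they are outweighed in the variance by a logarithmically divergent sum over higher multipoles. The logarithm has the same origin as the one in $\int P_l^4$ studied in [13].

**Lemma 7.** *If $x_k^{i'}=x_k^{i''}=y_k$ for all $k$, then (12) holds.*

*Proof.* Write $x_k=x^i_k$, $R=j_1^4$ and $S=L_1^{1/4}$. By (1),
$$\|M_ih\|^2=\sum_l\hat r_l\Big\|\Pi_l\sum_kw_kh_i(x_k)\delta_{y_k}\Big\|^2 .$$
Let $A'$ and $A''$ correspond to $l\le R$ and $l>R$. By (6), (9) and Lemma 6, $\|A''\|\lesssim VR^{-1/2}$, as required. Moreover
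$$\operatorname{tr}A'=\sum_{l\le R}\hat r_lE_l,\qquad\|t\|^2=\sum_l\hat r_lE_l,\qquad E_l=\Big\|\sum_kw_k\,u^i_{x_k}\otimes\zeta^l_{y_k}\Big\|^2. \tag{14}$$

Define $E'_l$ in the same way, with $\zeta^l_{x_k}$ in place of $\zeta^l_{y_k}$. We have $1-P_l(\cos\theta)\le l(l+1)\theta^2/4$, so $\|\zeta^l_{x_k}-\zeta^l_{y_k}\|^2\lesssim l^3/L_1^2$. By (9) and Lemma 6,
$$\sum_{l\le S}\hat r_l\big(\sqrt{E_l}-\sqrt{E_l'}\big)^2\lesssim VS^4/L_1^2=V/L_1 .$$
It therefore suffices to prove
$$\sum_{l\le R}\hat r_lE'_l\lesssim\gamma\sum_{l\le S}\hat r_lE'_l. \tag{15}$$

With $\nu=\sum_kw_k\delta_{x_k}$, formula (1) gives
$$\hat r_lE'_l=\sum_{a,a',e,n}p^{i'}_ap^{i''}_{a'}p^i_e\,\|\Pi_n\nu\|^2\,\varphi(l),\qquad\varphi(l)=(2l+1)G(a,a',l)G(e,n,l).$$
The coefficients are nonnegative and independent of $l$. So we may prove (15) for each $\varphi$ separately.

Put $n_1=|a-a'|$ and $n_2=|e-n|$. We may assume that $n_1,n_2\le R$ and that they have the same parity, since otherwise $\varphi$ vanishes on $[0,R]$. Recall that $a,a',e>L_1/B\gg S$. For $l\le S$, $\varphi(l)$ is nonzero exactly when $l$ has that parity and $l\ge\max(n_1,n_2)$. In that case (2) gives
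$$\varphi(l)\asymp\frac1{ae\sqrt{(1+l-n_1)(1+l-n_2)}} .$$
The sum over $l\le R$ is $\lesssim\log R/(ae)$. The sum over $R\le l\le S$ is $\gtrsim\log(S/R)/(ae)$. Their ratio is $O(\gamma)$. □

When $L_1\asymp L$, the quantity $\Theta(I)$ is bounded exactly when $\mathbb EI^2\gtrsim1$, which is the nondegeneracy used in [8]. In the equilateral and squeezed configurations we can verify nondegeneracy directly.

**Corollary 8.** *Consider (7) or a common-grid scheme, with or without a mask. Suppose that $j_2=j_3$, and that $j_1=j_2$ or $j_1\le j_2-3$. Let $\eta=\sum_{l\ \mathrm{even}}p^1_l$. Then $\mathbb EI^2\ge\mathbb E(I^\circ)^2\gtrsim\eta^3v$ for large $j_1$. Hence both statistics, normalized, converge to $N(0,1)$ in total variation for every spectrum with $\liminf\eta>0$.*

*Proof.* Use (14) with $i=1$. Take the scalar product of the tensor defining $E_l$ with the unit tensor $\Omega_l=(2l+1)^{-1/2}\sum_mY_{lm}\otimes Y_{lm}$, where $(Y_{lm})$ is a real orthonormal basis of $\mathcal H_l$. This gives
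$$E_l\ge p^1_l\Big(\sum_kw_kP_l(x_k\cdot y_k)\Big)^2 .$$

We claim that $P_l(x_k\cdot y_k)\ge1/4$ for $l\le BL_1$. This is trivial on a common grid. For (7), we use the bound of Yudin and Reimer [19, 17]: a positive rule of degree $2n-1$ has a node in every closed cap of radius $\arccos t_n$, where $t_n$ is the largest zero of $P_n$. Indeed, otherwise the rule applied to $P_n(t)^2/(t-t_n)$ would force every node onto the other $n-1$ nodal circles, and it would then fail on $P_n(t)^2/(t-t_n)^2$.

Here $n\sim\frac32BL_1$, and $\arccos t_n<2.41/n$ for large $n$. So $l(l+1)d(x_k,y_k)^2/4\le0.65+o(1)$, which proves the claim. Consequently $6\|f\|^2\ge\|t\|^2\gtrsim\sum_lp^1_l\hat r_l$.

Suppose $j_1\le j_2-3$, and let $l$ be even and in band $j_1$. Consider the pairs $a,a'$ of equal parity lying in a common block of length $L_1/B$. They have total mass $\gtrsim Q$, and $G(a,a',l)\gtrsim1/(LL_1)$ by (2). Hence $\hat r_l\gtrsim V$ and $\|t\|^2\gtrsim\eta V$.

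Suppose $j_1=j_2$. The even multipoles of some interval $[m,2m]$ carry mass $\gtrsim\eta$, and $G\gtrsim L^{-2}$ for any three of them. Hence $\|t\|^2\gtrsim\eta^3L^{-2}\asymp\eta^3V$. □

### 4.3. Unknown angular power spectrum

In [8, Theorem 5] the variance $\sigma_j^2$ of the needlet coefficients is replaced by its empirical version $\widetilde\sigma_j^2$. We have
$$\widetilde\sigma_j^2/\sigma_j^2=(4\pi)^{-1}\sum_k\lambda_{jk}X^{(j)}(\xi_{jk})^2 .$$
This ratio has mean one. By (9), its variance is $O(B^{-j})$ for every spectrum. The same holds for the weighted average over a fixed proportion of unmasked nodes. By Slutsky's lemma, every convergence in law above remains valid after studentization.

## 5. Behaviour under unfavourable sampling

We now show that Theorem 5 b) cannot be improved for $I^\circ$. Each example is described at one scale. Placing the multipoles involved along a lacunary sequence produces a single field.

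**Proposition 9.**

*a) There are a spectrum and masked common-grid schemes with $j_1=j_2=j_3=j\to\infty$, such that $\Theta(I^\circ)\asymp1$ and $\Delta(I^\circ)\asymp(\log j/j)^2$.*

*b) Without a bound on $\Theta$, the central limit theorem can fail under Condition S.*

*c) Without Condition S, it can fail for $I^\circ$ although $\Theta(I^\circ)\asymp1$.*

*Proof.* **a)** Let the band be carried by one even multipole $\ell=B^j+O(1)$. Put $\varepsilon=1/\log\ell$ and $\nu_0=\sum_k(\lambda_{jk}/4\pi)\delta_{\xi_{jk}}$. Let $\mathcal E=\{|x\cdot N|\le\varepsilon\}$, where $N$ is the north pole. Then $\nu_0(\mathcal E)\asymp\varepsilon$.

We first find $Y\in\mathcal H_\ell$ with
$$\|Y\|=1,\qquad\int_{\mathcal E}Y^+d\nu_0\gtrsim\sqrt\varepsilon. \tag{16}$$
For an orthonormal frame $(e,e',z)$, the harmonic $(x\cdot(e+ie'))^\ell$ has squared modulus $(1-(x\cdot z)^2)^\ell$. Integrate it against complex white noise in $z$ over the cap $U$ of radius $3\varepsilon$ about $N$, and take the real part. This gives a Gaussian element $Z$ of $\mathcal H_\ell$ with
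$$\mathbb EZ(x)^2=\int_U(1-(x\cdot z)^2)^\ell dz .$$
Thus $\mathbb E\|Z\|^2\asymp\varepsilon^2\ell^{-1/2}$, while $\mathbb EZ(x)^2\gtrsim\varepsilon\ell^{-1/2}$ on $\mathcal E$. So $\mathbb E\int_{\mathcal E}Z^+d\nu_0\gtrsim\sqrt\varepsilon\,\mathbb E\|Z\|$, and some realization gives (16).

Mask the nodes in $\mathcal E\cap\{Y>0\}$. The sampling measure is $\nu=\nu_0-\nu'$, where $\nu'$ is the masked part. By (1),
$$\|f\|^2=\sum_{n\le3\ell}\widehat{(P_\ell^3)}_n\|\Pi_n\nu\|^2 .$$
The term $n=0$ is $\asymp\ell^{-2}$. For all $n$ we have $\widehat{(P_\ell^3)}_n\lesssim\ell^{-2}\log\ell$. For $n\ge\ell/2$ this follows from (4). For $n<\ell/2$, the product $P_\ell P_n$ is a convex combination of $P_m$ with $|m-\ell|\le\ell/2$, and (2) applies.

By exactness of $\nu_0$ and (6), $\sum_{1\le n\le3\ell}\|\Pi_n\nu\|^2\lesssim\varepsilon$. Hence $\|f\|^2\asymp\ell^{-2}$, that is, $\Theta(I^\circ)\asymp1$.

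Now take $h=Y$, so that $h_1=Y/\sqrt{2\ell+1}$. For even $n\le c/\varepsilon$ we have $|P_n(0)|\asymp(1+n)^{-1/2}$. By (4), $P_n(x\cdot N)$ then has constant sign and this same size on $\mathcal E$. Since $\Pi_n(h_1\nu_0)=0$, (16) yields
$$\|\Pi_n(h_1\nu)\|^2\ge(2n+1)\Big(\int h_1(x)P_n(x\cdot N)\,\nu'(dx)\Big)^2\gtrsim\frac\varepsilon\ell .$$
By (2), $G(\ell,\ell,n)\asymp1/(\ell(1+n))$. Therefore
$$\|Mh\|^2=\sum_nG(\ell,\ell,n)\|\Pi_n(h_1\nu)\|^2\gtrsim\ell^{-2}\varepsilon\log(1/\varepsilon).$$
Lemma 1(i) gives $\Delta(I^\circ)\gtrsim\|M\|^4/\|f\|^4\gtrsim(\log j/j)^2$. Theorem 5 gives the reverse inequality.

**b)** Let $C_l=0$ for even $l$ and $j_1=j_2=j_3$. Use antipodally symmetric nodes and weights, and mask one node $\xi$. All other terms cancel in pairs, except the one at $-\xi$. So $I$ and $I^\circ$ are multiples of $X_1(\xi)^3$ and $X_1(\xi)^3-3X_1(\xi)$.

**c)** Take $B=1.3$ and $(j_1,j_2,j_3)=(j-3,j,j+1)$; the triangle condition holds. Let the first band be carried by an odd multipole $\ell_1$, and the other two by a common multipole $\ell$. Then $Z=X_1$ is independent of $X=X_2=X_3$. With covariant derivatives in any orthonormal frame, set
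$$\mathcal C=L^{-4}\big(\partial_1^2Z\,(\partial_2X)^2-2\,\partial_1\partial_2Z\,\partial_1X\,\partial_2X+\partial_2^2Z\,(\partial_1X)^2\big).$$
This expression does not depend on the frame. Choose $Y\in\mathcal H_{\ell_1}$ with $\|Y\|=1$ and $\|Y\|_{L^1}\gtrsim1$; a suitable realization of $Z$, normalized, will do.

For a harmonic of degree $\asymp L$, its value, $L^{-1}$ times its gradient and $L^{-2}$ times its Hessian at $o$ are bounded combinations of its Fourier coefficients of order at most two on the circle of radius $c/L$ about $o$. So $\mathcal C(o)$ is the average of $\kappa\,Z(x)X(y)X(z)$ over triples on that circle, for a kernel $\kappa=\kappa(o;x,y,z)$ with $|\kappa|\le C$.

Let $o$ be uniform, and give each triple the weight $1+\kappa\operatorname{sgn}Y(o)/(2C)$. By the mean value property, the constant part contributes a multiple of $\int ZX^2$, which is zero because $\ell_1$ is odd. Hence
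$$I^\circ=\frac{L}{2C}\int\operatorname{sgn}Y(o)\,{:}\mathcal C(o){:}\,do .$$
Sufficiently fine Riemann sums give finite admissible schemes with the same estimates for $f$ and $M$.

To bound the variance, place two points at distance $\theta$ on the equator, and use longitude and latitude as coordinates. A derivative of the covariance of $Z$ or $X$ vanishes if its total latitudinal order is odd. If that order is $2m$ and the longitudinal order is $n$, then (4) bounds it by $CL^{2m+n}(1+L\sin\theta)^{-m-1/2}$. Each term of $\mathcal C$ contains two latitudinal derivatives. So the covariance of ${:}\mathcal C{:}$ is $O((1+L\sin\theta)^{-7/2})$, and integration gives $\|f\|\lesssim1/L$.

On the other hand, pairing with $\Omega_\ell$ replaces the two factors $X$ by their covariance, divided by $\sqrt{2\ell+1}$. The expected value of $\nabla X\otimes\nabla X$ is $\ell(\ell+1)/2$ times the identity. Hence
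$$\|M\|\ge|\langle MY,\Omega_\ell\rangle|\asymp\frac{\ell(\ell+1)\,\ell_1(\ell_1+1)}{L^4\sqrt{(2\ell+1)(2\ell_1+1)}}\,\|Y\|_{L^1}\gtrsim\frac1L .$$
Thus $\|M\|\asymp\|f\|\asymp1/L$, so $\Theta(I^\circ)\asymp1$ and the normalized fourth cumulant stays away from zero. By the fourth moment theorem, the central limit theorem fails. □

Two points remain open. The scheme in c) is admissible but is not the nearest-node scheme (7). For (7) itself, we have no result when two indices differ by one or two and a single multipole carries a fixed share of a band. Also, our lower bounds concern $I^\circ$; when the linear term is present, we do not claim that the rates obtained for $I$ are optimal.
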